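\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Leg{\mathrm{Leg}}
\def\Emb{\mathrm{Emb}}
\def\Sym{\mathrm{Sym}}

\begin{document}
\title[Loops of knots that are not Legendrian]{Singular connected sums and loops of knots that are not Legendrian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an asked in 2005 whether every loop of smooth knots based at a Legendrian knot is homotopic to a loop of Legendrian knots. We show that the answer is no. There are hyperbolic knot types for which the Legendrian loops have arbitrarily large index, and composite knot types for which they have infinite index, at every representative of maximal Thurston--Bennequin number. The obstruction comes from singular connected sum decompositions which are rigid under all isotopies of the separating sphere, and we detect these by normal rulings.
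\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Legendrian loop is a closed path in the space $\Leg$ of Legendrian embeddings of $S^1$ into $(S^3,\xi_{std})$. This space lies in the space $\Emb$ of all smooth embeddings, so each Legendrian knot $\Lambda$ comes with a homomorphism
$$
\iota_*:\pi_1(\Leg,\Lambda)\to\pi_1(\Emb,\Lambda).
$$
K\'alm\'an \cite{Ka} found Legendrian loops which are contractible only as smooth loops, and he asked whether $\iota_*$ is always surjective \cite[p.~2016]{Ka}.

Surjectivity is known in many cases. Mart\'inez-Aguinaga \cite{MA1} proved it for infinitely many torus, hyperbolic and satellite knots. For sufficiently positive iterated torus knots of maximal Thurston--Bennequin number, Fern\'andez and Min \cite{FM} showed that the spaces of long Legendrian and long smooth knots are even homotopy equivalent. On $\pi_k$ with $k\ge3$ surjectivity always fails \cite{MA2}, for reasons which are already visible at the formal level. The question for $\pi_1$ is recorded as open in \cite{MA2}.

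A loop of knots drags the ambient sphere along and ends with a symmetry of the knot, its {\em monodromy}. This gives a commutative diagram
$$
\xymatrix{
\pi_1(\Leg,\Lambda)\ar[rr]^-{\iota_*}\ar[d]&&\pi_1(\Emb,\Lambda)\ar@{->>}[d]\\
\Sym_\xi(\Lambda)\ar@{^{(}->}[rr]&&\Sym(\Lambda),
}
$$
where $\Sym_\xi(\Lambda)$ consists of the symmetries represented by contactomorphisms. The definitions are in \S\ref{sec:loops}. Our aim is to produce symmetries which no contactomorphism represents, and to do so for all representatives of maximal $tb$ at once.

\begin{thm}\label{thm:hyperbolic}
For each odd $n\ge3$ there is a hyperbolic knot type $K_n$ with the following property. At every Legendrian representative $\Lambda$ of $K_n$ with maximal $tb$, there is a loop $\rho\in\pi_1(\Emb,\Lambda)$ such that $\rho^k$ lies in the image of $\iota_*$ only if $n$ divides $k$. In particular, the image has index at least $n$.
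\end{thm}

For a hyperbolic knot the index is always finite, since reparametrization generates a subgroup of finite index in $\pi_1(\Emb,\Lambda)$ \cite{Ha}. In general it need not be.

\begin{thm}\label{thm:infinite}
For each $m\ge1$ there is a knot type such that, at every Legendrian representative $\Lambda$ with maximal $tb$, the group $\pi_1(\Emb,\Lambda)$ contains a copy of $\Z^m$ which meets the image of $\iota_*$ trivially.
\end{thm}

The tool behind both theorems is the {\em singular connected sum} of An, Bae and Kim \cite{ABK}. They cut a Legendrian link along a sphere meeting it in four points, observe that the contact structure orders these points cyclically, and study the two pieces by tangle replacement. Their decomposition is well-defined as long as the sphere moves by an order-preserving contact isotopy. A loop of knots moves the sphere by an arbitrary smooth isotopy, so more is needed here. We record the cyclic order by a curve through the four points, the dividing set. Then we use tangle replacement and a comparison of maximal Thurston--Bennequin numbers, modelled on the study of units in \cite{ABK}, to show that for certain spheres this curve cannot change at all.

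These spheres can be seen in a front. A {\em box} is a rectangle whose boundary meets the front in four points, all on its right side. It is {\em fully ruled} if each of the three pairings of these points is induced by a normal ruling. The boundary of a box gives a four-holed sphere in the knot exterior, called a {\em Conway surface}.

\begin{thm}\label{thm:rigid}
Suppose that a knot type has a front with a fully ruled box. Let $\Lambda$ be any representative with maximal $tb$, and let $F$ be a convex Conway surface for $\Lambda$ of the same smooth type as the box. Then every isotopy relative to the boundary from $F$ to a convex surface $F'$ takes the dividing set of $F$ to that of $F'$, up to isotopy in $F'$ relative to the boundary.
\end{thm}

Spinning a knot about itself winds the dividing set around the four holes. Theorem~\ref{thm:rigid} forbids this, and Theorems~\ref{thm:hyperbolic} and \ref{thm:infinite} follow. A simpler argument, with spheres meeting the knot twice, shows that no fixed number of stabilizations restores surjectivity.

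\begin{thm}\label{thm:stable}
For each $m\ge0$ there is a Legendrian knot such that $\iota_*$ is not surjective at any knot obtained from it by at most $m$ stabilizations.
\end{thm}

A generic loop of knots misses a given point of $S^3$. Hence the lower bounds on the index hold in $\R^3$ as well, which is the setting of \cite{Ka}.

Several ingredients have earlier sources. The method of following a sphere through a sequence of bypasses is that of Etnyre and Honda \cite{EH2}, and Theorem~\ref{thm:stable} is a short consequence of their analysis. Bypasses on four-holed spheres were used to study twist knots and double twist knots \cite{ENV,FV}. The passage from Legendrian loops to contactomorphisms of the exterior is treated in \cite{FM,CN}. The group $\Sym_\xi(\Lambda)$ enters the algorithm of Dynnikov and Prasolov \cite{DP}, which has been applied to some small hyperbolic knots \cite{PS}. Whenever this subgroup is proper, $\iota_*$ is not surjective by the diagram above, so isolated counterexamples may well be implicit in those computations. We know of no earlier examples of unbounded or infinite index. We do not determine the exact index in Theorem~\ref{thm:hyperbolic}.

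\section{Preliminaries}

\subsection{Legendrian knots and their exteriors}\label{sec:exterior}
Knots are oriented, and contactomorphisms preserve the co-orientation of $\xi_{std}$. For a framed link $L$, let $\tau(L)$ be the sum of the framings of its components, each measured against its own Seifert framing. This number does not depend on orientations. For a Legendrian link it is the sum of the Thurston--Bennequin numbers of the components. A Legendrian link is {\em maximal} if it has the largest $\tau$ in its smooth link type.

We identify a neighborhood of a Legendrian knot $\Lambda$ with $(J^1S^1,dz-p\,dq)$, where $q\in\R/\Z$. It contains a solid torus $N$ which is invariant under $\partial_q$. The torus $\partial N$ is convex with two longitudinal dividing curves, and it is ruled by Legendrian meridians. An explicit model is given in Appendix~\ref{sec:model}. The {\em exterior} of $\Lambda$ is $E=S^3\setminus\mathring N$. We write $\mu$ and $\lambda$ for the classes in $H_1(\partial E)$ of a meridian and of a dividing curve. Thus $\lambda$ is the contact framing.

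A surface in $E$ has {\em standard ends} if near $\partial E$ it consists of annuli swept out by ruling meridians under the flow of $p\partial_p+z\partial_z$. Such a surface is capped off in $N$ by meridian discs transverse to $\partial_q$. Isotopies relative to the boundary are understood to be fixed near the boundary.

\subsection{Convex surfaces and bypasses}
A surface with standard ends is called {\em convex} if it is transverse to a contact vector field which equals $\pm\partial_q$ near each boundary circle. Its dividing set is denoted by $\Gamma$. We use Legendrian realization and edge rounding as in \cite{H1}, together with the following facts.

\begin{enumerate}
\item[(C1)] \cite{Gi,H1} A surface with standard ends becomes convex after a small isotopy relative to the boundary. In a tight manifold the dividing set of a sphere is connected, and that of any other surface contains no contractible circle.
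\item[(C2)] {\em Discretization} \cite{Co,H2}. An isotopy relative to the boundary between two convex surfaces can be broken into finitely many steps, each of which is an isotopy through convex surfaces or the attachment of a bypass from one side.
\item[(C3)] {\em Rotation} \cite{HKM}. Suppose that there is a bypass along an arc $a$ meeting $\Gamma$ in the consecutive points $p_1,p_2,p_3$. One of the two sides of the subarc $p_1p_2$ has the following property. If an attaching arc $a'$ is disjoint from $a$ and its first half runs closely parallel to $p_1p_2$ on that side, then there is a bypass along $a'$, attached from the same side of the surface.
\item[(C4)] \cite{H1,EH1} Let $U\subset S^3$ be a solid torus whose boundary is convex with two dividing curves of integral slope $k$. Then $U$ is a standard neighborhood of a Legendrian knot with $tb=k$, called its {\em core}. Every Legendrian knot which is smoothly isotopic in $U$ to the core has $tb\le k$. If a solid torus of the same kind and of slope $k+1$ is a thickening of $U$, then the core of $U$ is a stabilization of its core.
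\end{enumerate}

A bypass is {\em trivial} if it does not change the isotopy class of $\Gamma$. We shall meet two kinds of attaching arcs.

\begin{lem}\label{lem:bypass}
\begin{enumerate}
\item Let $F\subset E$ be a convex surface whose dividing set consists of arcs which cut $F$ into discs. If two consecutive points of $a\cap\Gamma$ lie on the same dividing arc, then a bypass along $a$ is trivial.
\item Let $U$ be as in {\rm (C4)}, and let a bypass be attached to it from outside along $a$. Suppose that the midpoint of $a$ lies on one dividing curve and its ends on the other, and that $a$ misses a meridian which meets $\Gamma$ twice. Then the bypass raises the slope to $k+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) One half of $a$ bounds a disc together with a subarc of $\Gamma$ which avoids the third point. Depending on the side of $a$ on which this disc lies, the attachment either preserves $\Gamma$ or creates a contractible circle. The second case is excluded by (C1).

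(2) By the bypass attachment lemma of \cite{H1}, there are again two dividing curves, and their slope is a Farey neighbor of $k$. Together they still meet a meridian in two points, so the slope is integral or meridional. It is not meridional by tightness, and it is at least $k$ by (C4).
\end{proof}

\subsection{Fronts and normal rulings}
The strands of a front are numbered from the top, $\sigma_i$ denotes a crossing of the strands $i$ and $i+1$, and words are read from left to right. A {\em normal ruling} assigns a pairing of the strands to each vertical line which avoids cusps and crossings. The pairing changes only at cusps and crossings, according to the following rules.
\begin{enumerate}
\item The two strands meeting at a cusp are paired, and the other pairs are unaffected.
\item The two strands meeting at $\sigma_i$ are not paired with each other. The pairing is either conjugated by the transposition $(i\ \,i{+}1)$, or it is unchanged.
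\item The second case, called a {\em switch}, is allowed only if the pairs containing $i$ and $i+1$ span disjoint or nested intervals.
\end{enumerate}
No grading is imposed. Rutherford \cite{Ru} proved that a front has a normal ruling exactly when the Kauffman bound for its total Thurston--Bennequin number is sharp. That number differs from $\tau$ by linking numbers, so we have the following.

\begin{prop}[\cite{Ru}]\label{prop:ruling}
A Legendrian link whose front has a normal ruling is maximal.
\end{prop}

\begin{lem}\label{lem:twist}
Suppose that $i$ and $i+1$ are not paired. The pairing extends across $\sigma_i^k$ so that it is conjugated by $(i\ \,i{+}1)$ if $k\ge1$, and also so that it is kept if $k\ge2$.
\end{lem}
\begin{proof}
Exactly one of the two conjugate pairings allows a switch. Pass to that one at the first crossing if necessary, leave it at the last crossing if necessary, and switch everywhere else.
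\end{proof}

\section{Loops and symmetries}\label{sec:loops}
Let $\Sym(\Lambda)$ be the group of isotopy classes of diffeomorphisms of the pair $(S^3,\Lambda)$ which preserve both orientations. A loop in $\Emb$ based at $\Lambda$ extends to an ambient isotopy, and the class of its final map is the {\em monodromy} of the loop. Every element of $\Sym(\Lambda)$ is a monodromy, since an orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity \cite{Ce}.

Give $\partial E$ linear coordinates in which the ruling meridians and the orbits of $\partial_q$ are straight, and fix a collar $\partial E\times[0,1]$. For $w\in H_1(\partial E;\R)$ define a diffeomorphism of $E$, supported in the collar, by
$$
t_w(x,r)=(x+\chi(r)w,\,r),
$$
where $\chi=1$ near $0$ and $\chi=0$ near $1$. Then $t_wt_{w'}=t_{w+w'}$. If $w$ is integral, $t_w$ is the identity near $\partial E$.

A diffeomorphism of $E$ which is the identity near $\partial E$ extends by the identity over $N$, and so it defines an element of $\Sym(\Lambda)$.

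\begin{defn}
Such a diffeomorphism is {\em realizable} if it is isotopic, relative to the boundary, to a contactomorphism.
\end{defn}

\begin{lem}\label{lem:slide}
For each $b\in\R$ there is a contactomorphism of $S^3$ which acts near $N$ by $q\mapsto q+b$, and whose restriction to $E$ is isotopic to $t_{b\lambda}$ relative to the boundary. In particular, $t_\lambda$ is realizable.
\end{lem}
\begin{proof}
Cut off the contact Hamiltonian of $\partial_q$ outside a neighborhood of $N$, and take the flow at time $b$. The maps $t_{b\lambda}$ also form a flow. The two vector fields agree near $\partial E$, and linear interpolation between them gives the isotopy.
\end{proof}

\begin{prop}\label{prop:monodromy}
Let $h$ be a diffeomorphism of $E$ which is the identity near $\partial E$ and represents the monodromy of a Legendrian loop. Then $h\,t_{a\mu}$ is realizable for some integer $a$.
\end{prop}
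\begin{proof}
The loop extends to a contact isotopy, whose final map $f$ fixes $\Lambda$ pointwise. By Lemma~\ref{lem:normalize} we may assume that $f$ is the identity near $N$. Now $f$ and $h$ are isotopic as diffeomorphisms of $(S^3,\Lambda)$. By the uniqueness of tubular neighborhoods, the isotopy may be chosen to move $N=S^1\times D^2$ by rotations of the two factors. These rotations form a loop in the torus, so $f$ is isotopic relative to the boundary to $h\,t_{a\mu+b\lambda}$ for some integers $a$ and $b$. Lemma~\ref{lem:slide} removes the factor $t_{b\lambda}$.
\end{proof}

\section{Singular connected sum and rigidity}\label{sec:sum}

\subsection{Conway surfaces}
A {\em Conway surface} for $\Lambda$ is a four-holed sphere $F\subset E$ with standard ends. It caps off to a sphere $S$, which bounds two balls $B_1,B_2$ and cuts $\Lambda$ into tangles $T_i=\Lambda\cap B_i$.

A {\em slope} $s$ on $S$ is an isotopy class of two disjoint arcs which join the four points of $S\cap\Lambda$ in pairs. Pushing the arcs into $B_i$ gives the {\em rational tangle of slope $s$} in $B_i$. The union of the two rational tangles of slope $s$ is an unlink with two components.

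Suppose that $F$ is convex. Its contact vector field extends over the meridian discs by $\pm\partial_q$. Hence $S$ is transverse to a contact vector field $v$ which is tangent to $\Lambda$. By (C1) the dividing set $\Gamma_S$ is a single circle, and it crosses each meridian disc once, through the point of $\Lambda$. Therefore the dividing set of $F$ consists of four arcs
$$
\gamma_1,\ \gamma_2,\ \gamma_3,\ \gamma_4
$$
which join the holes cyclically and cut $F$ into two discs. Their indices are taken modulo $4$. This is our form of the cyclic order of \cite{ABK}. The slopes of $\gamma_1\cup\gamma_3$ and $\gamma_2\cup\gamma_4$ are called the {\em short slopes} of $F$.

\subsection{Closures}\label{sec:closure}
The flow of $v$ gives a collar of $S$. Multiply the Hamiltonian of $v$ by a bump function of the collar coordinate. The new vector field is still tangent to $\Lambda$, because the Hamiltonian vanishes there. Its flow identifies a neighborhood of $S$ with $S\times\R_t$, so that the contact structure is invariant in $t$ and $\Lambda$ consists of four lines in $\Gamma_S\times\R$.

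Near $\Gamma_S\times\R$ the contact form can be written as $d\theta+u\,dt$, where $\theta$ is a coordinate along $\Gamma_S$ and $u$ is a transverse coordinate. So we may draw fronts of small slope in the $(t,\theta)$-cylinder, and $\Lambda$ appears as four horizontal lines.

Let $s$ be a short slope. It pairs each of the four lines with a neighbor. Let $Q_i\subset B_i$ be the Legendrian tangle which starts along these lines at $t=0$ and closes each pair by a cusp. It is a rational tangle of slope $s$.

\begin{defn}
The Legendrian links $T_1\cup Q_2$ and $Q_1\cup T_2$ are the {\em closures of $F$ along $s$}.
\end{defn}

Thus $F$ has four closures. In the language of \cite{ABK}, the sphere presents $\Lambda$ as a possibly unoriented singular connected sum, and the closures play the role of the two crossingless resolutions of each summand. The link $Q_1\cup Q_2$ consists of two fronts with two cusps each and no crossings, so
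\begin{equation}\label{eq:unlink}
\tau(Q_1\cup Q_2)=-2.
\end{equation}

\subsection{Tangle replacements}
The next lemma is a version, free of orientations, of the additivity of $tb$ under the singular connected sum.

\begin{lem}\label{lem:replace}
Let $T_i,R_i\subset B_i$ be framed tangles, for $i=1,2$, with the same four endpoints and the same framing at these points. Then the number
$$
\tau(T_1\cup T_2)+\tau(R_1\cup R_2)-\tau(T_1\cup R_2)-\tau(R_1\cup T_2)
$$
depends only on the isotopy classes of the four unframed tangles.
\end{lem}
\begin{proof}
A homotopy of the common framing at the endpoints extends to all four tangles and changes none of the terms. Once the framing at the endpoints is fixed, two framings of a string differ by full twists. Each string occurs in exactly two of the terms, with opposite signs, so a full twist does not change the sum.
\end{proof}

When $R_1$ and $R_2$ are rational of slope $s$, we denote this number by $\Delta(s)$. It depends only on the smooth type of $(S^3,\Lambda,S,s)$.

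\subsection{Rigid decompositions}
We call a convex Conway surface {\em rigid} if it satisfies the conclusion of Theorem~\ref{thm:rigid}.

\begin{prop}\label{prop:rigid}
Let $F$ be a convex Conway surface. Suppose that every convex surface isotopic to $F$ relative to the boundary has four maximal closures. Then $F$ is rigid.
\end{prop}
\begin{proof}
By (C2) it is enough to show that every bypass attached to any of these surfaces is trivial. We denote the surface again by $F$, and we may assume that the bypass lies in $B_1$. Let its attaching arc $a$ meet $\gamma_i,\gamma_j,\gamma_l$ in this order. If $i=j$ or $l=j$, the bypass is trivial by Lemma~\ref{lem:bypass}(1). We assume that $i\ne j\ne l$ and derive a contradiction.

Suppose that $l=j+2$. The second half of $a$ cuts one of the two discs of $F\setminus\Gamma$ into two parts. One part is adjacent to $\gamma_{j-1}$ and the other to $\gamma_{j+1}$. Hence, on either side of $a$, there is a disjoint attaching arc which follows the first half of $a$ and then ends on $\gamma_{j-1}$ or $\gamma_{j+1}$. By (C3) one of these two arcs carries a bypass in $B_1$. The same argument applies to the other end of $a$. So we may assume that
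$$
i,l\in\{j-1,j+1\}.
$$

There is then a curve $c\subset F$ which crosses each of $\gamma_{j-1}$ and $\gamma_{j+1}$ once, misses the other dividing arcs, and cuts off a pair of pants containing $\gamma_j$ and $a$. After moving $F$ through convex surfaces we may assume that $c$ is Legendrian. Let $L=T_1\cup Q_2$ be the closure along the slope of $\gamma_j\cup\gamma_{j+2}$. The curve $c$ bounds a disc $D\subset B_2$ which separates the two strings of $Q_2$. Since $c$ meets $\Gamma$ twice, we can make $D$ convex with a single dividing arc.

Remove a thin neighborhood of $D$ from $B_2$, add $N\cap B_1$, and round the edges. The result is a tubular neighborhood $U$ of $L$ with convex boundary. This boundary is a union of four meridional annuli. Two of them lie on $\partial N$, and each of the other two is a pair of pants in $F$ capped by a copy of $D$. On each of the four annuli the dividing set consists of two arcs running from one end to the other. On the annulus containing $a$, one of these arcs is $\gamma_j$. The other is made of parts of $\gamma_{j-1}$ and $\gamma_{j+1}$, joined across $D$.

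It follows that each component of $U$ is a solid torus as in (C4), and its slope is at least the Thurston--Bennequin number of the component of $L$ inside it. The bypass lies outside $U$, and $a$ satisfies the conditions of Lemma~\ref{lem:bypass}(2). Attaching it raises one of the slopes by $1$. The cores of the resulting solid tori form a Legendrian link which is smoothly isotopic to $L$ and has $\tau\ge\tau(L)+1$. This contradicts the maximality of $L$.
\end{proof}

The use of rigidity is that it rules out meridional twists. In the next statement the collar of $\partial E$ is chosen so that $F$ meets it in four product annuli. Then $t_{a\mu}$ preserves $F$.

\begin{cor}\label{cor:notwist}
Let $F$ be rigid. If a realizable diffeomorphism $h$ agrees on $F$ with $t_{a\mu}$, where $a\in\Z$, then $a=0$.
\end{cor}
\begin{proof}
Let $f$ be a contactomorphism isotopic to $h$ relative to the boundary. Then $fh^{-1}$ is isotopic to the identity, and it takes $F$ to the convex surface $f(F)$, whose dividing set is $f(\Gamma)$. By rigidity $fh^{-1}(\Gamma)$ is isotopic to $f(\Gamma)$ in $f(F)$. Hence $h^{-1}(\gamma_1)$ is homotopic to $\gamma_1$ in $F$ relative to its endpoints.

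On $F$ the map $t_{a\mu}$ is a product of $\pm a$ Dehn twists along each of the four boundary circles. The loop formed by $h^{-1}(\gamma_1)$ and $\gamma_1$ is therefore $x^{\pm a}y^{\pm a}$, where $x$ and $y$ go around the two holes joined by $\gamma_1$. These two loops belong to a basis of the free group $\pi_1(F)$, so $a=0$.
\end{proof}

\begin{rmk}
Four points are needed here. On a sphere meeting the knot twice, the twists at the two ends of the annulus cancel.
\end{rmk}

\section{A diagrammatic criterion for rigidity}

\subsection{Boxes}
Consider a box in the front of a Legendrian knot $\Lambda_0$. Its product with a long interval of the $y$-axis is a ball whose boundary $S_0$ meets $\Lambda_0$ in four points. A Conway surface for $\Lambda$ has {\em the same smooth type as the box} if an orientation-preserving diffeomorphism of $S^3$ takes $(\Lambda_0,S_0)$ to $(\Lambda,S)$. By (C1), every Legendrian knot smoothly isotopic to $\Lambda_0$ has a convex Conway surface of this type.

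No strand enters the box from the left. Hence any normal ruling pairs the strands in the box among themselves, and it induces one of the pairings
$$
(12)(34),\qquad(13)(24),\qquad(14)(23)
$$
of the four ends. Recall that the box is fully ruled if all three occur.

\subsection{Rational tangles}

\begin{lem}\label{lem:rational}
Every rational tangle is represented by a front which has four ends on the right and carries a normal ruling. The same holds with the ends on the left.
\end{lem}
\begin{proof}
Rational tangles are classified by their fractions $x\in\mathbb{Q}\cup\{\infty\}$ \cite{Cw}. Normalize the fraction so that two left cusps pairing the ends as $(12)(34)$ give $0$, two nested left cusps give $\infty$, and appending $\sigma_2$ adds $1$ to $x$. Then appending $\sigma_1$ adds $1$ to $-1/x$. Here the sign is forced by the braid relation.

The two fronts without crossings have rulings. A positive fraction has an expansion
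$$
x=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_k}}},\qquad a_1\ge1,\quad a_2,\dots,a_k\ge2.
$$
So it is represented by two cusps followed by the word $\cdots\sigma_2^{a_3}\sigma_1^{a_2}\sigma_2^{a_1}$, where the cusps are chosen not to pair the strands of the first crossing. We apply Lemma~\ref{lem:twist}. The first power changes the pairing to $(13)(24)$. Each later power keeps it, except that a final single crossing conjugates it. This is a normal ruling.

For $x<0$ we expand $-1/x$ and exchange the roles of $\sigma_1$ and $\sigma_2$. The second statement follows by reflecting the fronts in a vertical line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Lambda_0$ be the knot whose front has the fully ruled box, and let $T_1^0$ and $T_2^0$ be its parts inside and outside the box. By Proposition~\ref{prop:ruling} we have $tb(\Lambda_0)=tb(\Lambda)$.

Let $F$ be any convex Conway surface for $\Lambda$ of the same smooth type as the box, and number its sides so that $T_i$ corresponds to $T_i^0$. Let $s$ be a short slope of $F$. We do not know which slope on $S_0$ corresponds to $s$. But by Lemma~\ref{lem:rational} there are in any case ruled fronts $R_1$ and $R_2$ of that slope, one inside the box and one to its right. Since the box is fully ruled, the pairing at the ends of $R_i$ is also induced by a ruling of $\Lambda_0$. Therefore the fronts $T^0_1\cup R_2$ and $R_1\cup T^0_2$ have normal rulings, and these two links are maximal.

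The link $R_1\cup R_2$ is an unlink with two components, so $\tau(R_1\cup R_2)\le-2$ by Bennequin's inequality. Now Lemma~\ref{lem:replace} and \eqref{eq:unlink} give
\begin{align*}
\tau(T_1\cup Q_2)+\tau(Q_1\cup T_2)&=tb(\Lambda)-2-\Delta(s)\\
&\ge tb(\Lambda_0)+\tau(R_1\cup R_2)-\Delta(s)\\
&=\tau(T^0_1\cup R_2)+\tau(R_1\cup T^0_2).
\end{align*}
Each link in the first line is smoothly isotopic to the corresponding maximal link in the last line. Hence both closures along $s$ are maximal. As $F$ and $s$ were arbitrary, Proposition~\ref{prop:rigid} applies.
\end{proof}

\section{Applications}

\subsection{A family of fronts}\label{sec:family}
Let $T$ be the following front with four ends on the right. Start with three left cusps, one above another, apply the word
$$
W=\sigma_2^7\,\sigma_4^7\,\sigma_3^7\,\sigma_2^7,
$$
and join the strands $1$ and $2$ by a right cusp.

Next we define a {\em block}, which has four strands on each side. Insert $T$ between the second and the third of four horizontal strands. Its ends are then the strands $3,4,5,6$ out of eight. Apply the word
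$$
W'=\sigma_2^7\,\sigma_3^7\,\sigma_4^6\,\sigma_2^6\,\sigma_6^7,
$$
and join the strands $3,4$ and the strands $5,6$ by right cusps.

For odd $n\ge3$, let $D_n$ be the front which consists of two left cusps, one above the other, followed by $n$ blocks and two right cusps, one above the other. It has $3n+2$ right cusps. We denote its smooth type by $K_n$.

\begin{lem}\label{lem:ruled}
A box around a copy of $T$ in $D_n$ is fully ruled.
\end{lem}
\begin{proof}
The three left cusps of $T$ give the pairing $(12)(34)(56)$. By Lemma~\ref{lem:twist}, each row of the following table lists the pairings after the four factors of $W$ in a normal ruling.
$$
\begin{array}{c|c|c|c}
\sigma_2^7&\sigma_4^7&\sigma_3^7&\sigma_2^7\\
\hline
(13)(24)(56)&(13)(24)(56)&(13)(24)(56)&(12)(34)(56)\\
(12)(34)(56)&(12)(35)(46)&(12)(35)(46)&(12)(35)(46)\\
(12)(34)(56)&(12)(35)(46)&(12)(36)(45)&(12)(36)(45)
\end{array}
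$$
Each row ends with $1$ and $2$ paired, so it extends over the right cusp. The three rows induce the three pairings of the ends of $T$.

Suppose that the four strands entering a block are paired as $(12)(34)$. Just before $W'$, the eight strands are then paired as in the last column, together with $(78)$. The first four factors of $W'$ have the letters of $W$ in reverse order. Reading the same row backwards leads to $(12)(34)(56)(78)$, which is kept across $\sigma_6^7$ and extends over the two right cusps. So the strands leave the block paired as $(12)(34)$. Hence any choice of a row for each block gives a normal ruling of $D_n$.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
$K_n$ is a hyperbolic knot.
\end{lem}
\begin{proof}
Following the strands through $W$, we find that $T$ has no closed component and joins its ends $3$ to $5$ and $4$ to $6$. The word $W'$ and the right cusps join the strands $2$ to $4$ and $5$ to $7$, and they carry the strands $3$ and $6$ to the positions $2$ and $7$. So a block has no closed component and transposes its two middle strands. As $n$ is odd, $K_n$ is a knot.

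Futer and Purcell \cite{FP} proved that a link is hyperbolic if it has a prime, twist-reduced diagram with at least two twist regions, each containing at least six crossings. Shade the regions of $D_n$ which lie directly below an odd-numbered strand, and let $G$ be the graph of shaded regions and crossings. A power of $\sigma_i$ gives a {\em bundle} of parallel edges if $i$ is even, and a {\em path} if $i$ is odd.

Apart from the interior vertices of the paths, $G$ has vertices $P$ and $Q$ for the top and bottom regions, and vertices $A,X,Y,Z,C$ for each block. Each block contributes
$$
\text{bundles } AX,\ XC,\ AY,\ PY,\ ZC,\ PZ,\ CQ\qquad\text{and paths } XY,\ YZ.
$$
Since $n\ge2$, the graph $G$ has no loop and no cut vertex, so the diagram is prime. No two bundles have the same ends, so any two parallel edges lie in one bundle. The bundles alone connect all the named vertices, so any cut consisting of two edges lies in one path. These two properties say that the diagram is twist-reduced. Its twist regions are the $9n$ bundles and paths, and each has at least six crossings.
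\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyperbolic}}
After smoothing its cusps, $D_n$ is a cyclic chain of $n$ copies of one tangle, closed up by the top and bottom strands. Drawn on the $2$-sphere, it is invariant under a rotation of order $n$ about an axis through the regions $P$ and $Q$. This rotation acts freely on the knot and preserves the blackboard framing. Let $g$ be the power of it which advances the knot by $1/n$ of its length.

Let $\Lambda$ be any representative of $K_n$ with maximal $tb$, and carry $g$ over to $\Lambda$ by a smooth isotopy. The front $D_n$ is maximal by Lemma~\ref{lem:ruled}, and its writhe exceeds its $tb$ by the number of right cusps. So the invariant framing is
$$
w=\lambda+(3n+2)\mu.
$$
We may assume that $g$ preserves $E$ and acts on the collar of $\partial E$ as the translation by $w/n$. Then $g$ commutes with the maps $t_{w'}$. The diffeomorphism $h=g\,t_{-w/n}$ is the identity near $\partial E$, represents the same element of $\Sym(\Lambda)$ as $g$, and satisfies $h^n=t_{-w}$.

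Let $\rho$ be a loop with monodromy $g$, and suppose that $\rho^k$ lies in the image of $\iota_*$. By Proposition~\ref{prop:monodromy}, $h^kt_{a\mu}$ is realizable for some integer $a$. By Lemma~\ref{lem:slide}, so is
$$
(h^kt_{a\mu})^n\,t_{k\lambda}=t_{(na-k(3n+2))\mu}.
$$
Theorem~\ref{thm:rigid} and Lemma~\ref{lem:ruled} provide a rigid Conway surface for $\Lambda$. Hence $na=k(3n+2)$ by Corollary~\ref{cor:notwist}. Thus $n$ divides $2k$, and so it divides $k$. Together with Lemma~\ref{lem:hyperbolic}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:infinite}}
Place $m+1$ copies of $D_3$, numbered $0,\dots,m$, side by side below a long front of the unknot with two cusps. Insert one crossing between the top strand of each copy and the lower strand of the unknot. The result is a front of a connected sum of $m+1$ knots. Rulings of the copies combine to a normal ruling with a switch at each new crossing. So each copy still contains a fully ruled box.

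Let $\Lambda$ be any representative of this knot type with maximal $tb$. There are disjoint balls $V_0,\dots,V_m$ such that $V_i$ meets $\Lambda$ in one arc, which carries the $i$-th summand. The ball $V_i$ contains a convex Conway surface $F_i$ of the same smooth type as the box in the $i$-th copy. Each $F_i$ is rigid by Theorem~\ref{thm:rigid}.

Choose coordinates on $V_i$ in which the arc lies along an axis near $\partial V_i$. Let $\rho_i$ be the loop which turns the knotted part once around this axis. This is Gramain's loop \cite{Gr} of the $i$-th summand. The loops $\rho_i$ commute, because they have disjoint supports.

The monodromy of $\rho_i$ is a twist along the sphere $\partial V_i$. To make it the identity on $N$, we turn the tube $N\cap V_i$ back by one full turn. The result is a meridional twist $h_i$ along a torus parallel to the boundary of $V_i\cap E$. For a suitable direction of $\rho_i$, the map $h_i$ agrees with $t_\mu$ on $F_i$. It is the identity on $F_j$ for $j\ne i$.

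Suppose that $\rho_1^{a_1}\cdots\rho_m^{a_m}$ lies in the image of $\iota_*$. By Proposition~\ref{prop:monodromy}, the map
$$
h_1^{a_1}\cdots h_m^{a_m}\,t_{a\mu}
$$
is realizable for some integer $a$. It agrees with $t_{a\mu}$ on $F_0$, and with $t_{(a+a_i)\mu}$ on $F_i$ for $i\ge1$. Corollary~\ref{cor:notwist} gives $a=0$ and then $a_1=\dots=a_m=0$. So $\rho_1,\dots,\rho_m$ generate a copy of $\Z^m$ which meets the image trivially.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}
Let $J$ be the negative torus knot $T(m+2,-(2m+3))$. By the classification in \cite{EH1}, it has two representatives $L_\pm$ of maximal $tb$, with rotation numbers $r(L_\pm)=\pm(m+1)$, and every other representative is a stabilization of one of them. Consequently,
\begin{equation}\label{eq:nonzero}
r(L)\ne0\quad\text{for every representative $L$ of $J$ with }tb(L)\ge tb(L_\pm)-m.
\end{equation}

Let $\Lambda$ be obtained from $L_+\#L_-$ by at most $m$ stabilizations. Let $A\subset E$ be the convex annulus with standard ends along which the sum is formed. We arrange that $q\mapsto q+1/2$ exchanges its two boundary circles.

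Consider any convex annulus isotopic to $A$ relative to the boundary. Its dividing set consists of two arcs running from one end to the other, by (C1) applied to the capped sphere. It cuts $E$ into pieces $E_1$ and $E_2$, numbered by following the isotopy. After edge rounding, the complement of $E_i$ in $S^3$ is a solid torus as in (C4). Its core $L_i$, oriented parallel to $\Lambda$, is the $i$-th Legendrian summand, and
$$
tb(L_1)+tb(L_2)+1=tb(\Lambda)
$$
by \cite{EH2}. So both summands satisfy \eqref{eq:nonzero}.

By Lemma~\ref{lem:bypass}, a bypass in $E_i$ is either trivial or destabilizes $L_i$ once. In the second case it is undone by a bypass from the other side, so the other summand is stabilized once. Hence each step in (C2) changes $r(L_1)$ and $r(L_2)$ by at most $1$. By \eqref{eq:nonzero} their signs never change. For $A$ itself the signs are opposite, so we may assume that
\begin{equation}\label{eq:signs}
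r(L_1)>0>r(L_2)
\end{equation}
for all these annuli.

The smooth knot $J\#J$ has a symmetry $g$ of order $2$ which preserves both orientations, preserves $A$, and exchanges its two sides. We may assume that it acts near $\partial E$ as the translation by $w=\lambda/2+c\mu$ for some $c$. Suppose that $g$ is the monodromy of a Legendrian loop. By Proposition~\ref{prop:monodromy}, the map $g\,t_{-w}t_{a\mu}$ is realizable for some $a$. Composing with the map of Lemma~\ref{lem:slide} for $b=1/2$, we obtain a contactomorphism $f$ of $(S^3,\Lambda)$ whose restriction to $E$ is isotopic to $g\,t_{(a-c)\mu}$ relative to the boundary.

The latter map preserves $A$ and exchanges its sides. So $f(A)$ is a convex annulus isotopic to $A$ relative to the boundary, and its second summand is the image under $f$ of the first summand of $A$. Since $f$ preserves rotation numbers, this contradicts \eqref{eq:signs}. Hence no loop with monodromy $g$ lies in the image of $\iota_*$.\qed

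\appendix
\section{The neighborhood of a Legendrian knot}\label{sec:model}
Choose a contact chart which identifies a neighborhood of $\Lambda$ with a neighborhood of the zero section in $(J^1S^1,dz-p\,dq)$. Extend the contact vector field $p\partial_p+z\partial_z$ to $S^3$ by cutting off its Hamiltonian, and let $\delta_c$ be its flow at time $\log c$. By means of this flow, the germ of the chart extends to a contact embedding of the whole of $J^1S^1$, on which $\delta_c(q,p,z)=(q,cp,cz)$.

The closed curve
$$
(q,p,z)=\Bigl(\tfrac12\sin2\varphi,\ \cos\varphi,\ \sin\varphi-\tfrac23\sin^3\varphi\Bigr)
$$
is Legendrian, and along it
$$
pz'-zp'=1-2\sin^2\varphi+\tfrac43\sin^4\varphi>0.
$$
So its projection to the $(p,z)$-plane bounds a star-shaped disc. We let $N$ be the product of this disc with the $q$-circle. Then $\partial N$ is ruled by the translates of the curve. It is transverse to $p\partial_p+z\partial_z$, and its dividing set $\{z=0\}$ consists of two longitudes. These are the properties used in \S\ref{sec:exterior}.

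\begin{lem}\label{lem:normalize}
A contactomorphism $f$ of $S^3$ which fixes $\Lambda$ pointwise is isotopic, through such contactomorphisms, to one which is the identity near $N$.
\end{lem}
\begin{proof}
Let $N'=\delta_2(N)$. As $c$ tends to $0$, the contact embeddings $\delta_c^{-1}f\delta_c|_{N'}$ converge smoothly to a contact map which preserves $q$ and is linear in $(p,z)$. Such a map has the form
$$
(q,p,z)\mapsto\bigl(q,\ \kappa(q)p+\kappa'(q)z,\ \kappa(q)z\bigr)
$$
with $\kappa>0$. Deform $\kappa$ linearly to $1$. Altogether we obtain a path of contact embeddings of $N'$, fixing $\Lambda$, from $f|_{N'}$ to the inclusion. The contact isotopy extension theorem completes the proof.
\end{proof}

\end{document}
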